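\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\lp}{\underline{P}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uE}{\overline{E}}
\newcommand{\marg}{\mathrm{marg}}

\title{Independent Natural Extension for Infinite Spaces:\\
One Hyperplane Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

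\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{DB17} that any
two coherent local models, on arbitrary spaces, have an independent natural
extension. It covers sets of desirable gambles as well as Williams-coherent
conditional lower previsions. A single separation of a convex set from an
orthant in $\R^m$ yields coherence, the correct marginals and independence, and
also the difficult half of factorisation and external additivity. No
discretisation, product probability or lower envelope theorem is needed.
\end{abstract}

\section{Introduction}

Two variables are epistemically independent when learning about either of them
leaves a subject's beliefs about the other unchanged. If these beliefs are
described by imprecise probabilities, independence and the two local models do
not in general determine a joint model. One therefore asks for the most
conservative joint model that is compatible with them, which is known as the
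independent natural extension. A candidate is easy to write down. The difficulty
is to show that it is coherent, and that it says no more about each variable
than the local model does.

For finite spaces, this was done by \citet{CMZ11} for lower previsions and by
\citet{CM12} for sets of desirable gambles. For infinite spaces, \citet{V00}
treated lower probabilities, and \citet{MZ15} showed that existence can fail
for lower previsions under Walley's notion of coherence. \citet{DB17} then
proved that existence always holds under the notion of \citet{W07}, together
with factorisation and external additivity; see \citet{DB18} for an extended
account. His proof has three substantial parts: a reduction to finite spaces for
coherence, an enlargement of a local model for the marginals and independence,
and an appeal to Williams's envelope theorem for factorisation.

We replace all three by one observation, Proposition~\ref{prop:key}. Let $f$ and
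$g\geq0$ depend on one variable and $h$ on the other. \emph{If $f+gh$ is
desirable in the candidate joint model, then $f$ or $h$ is desirable in its own
local model.} This follows from one separating hyperplane, and the three
theorems of \citet{DB17} follow from it in a few lines each. They appear below,
in their original generality, as Theorems~\ref{thm:sdg}, \ref{thm:lp}
and~\ref{thm:fact}. Appendix~\ref{app} contains all proofs, including that of
the separation step, and relies on no result from the literature.

\section{Preliminaries and Notation}\label{sec:prelim}

Our definitions are those of \citet{DB17}. Let $\X$ be a non-empty set. Its
subsets are called events, and bounded maps $\X\to\R$ are called gambles. We
write $\G(\X)$ for the set of gambles, $\G_{\geq0}(\X)$ for the non-negative
ones, and $\G_{>0}(\X):=\G_{\geq0}(\X)\setminus\{0\}$. Inequalities between
gambles or vectors are pointwise, and $f$ \emph{dominates} $g$ if $f\geq g$. The
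indicator of an event $B$ is $\ind{B}$. For $\A\subseteq\G(\X)$, put
\begin{equation*}
\E(\A):=\Big\{\sum_{k=1}^n\lambda_kf_k\colon
n\geq1,\ \lambda_k>0,\ f_k\in\A\cup\G_{>0}(\X)\Big\}.
\end{equation*}
The next notion is only needed in Section~\ref{sec:fact}.

\begin{definition}
Let $\B$ be a set of non-empty events. A \emph{simple $\B$-measurable} gamble is
a finite linear combination, with non-negative coefficients, of indicators of
events in $\B\cup\{\X\}$. Uniform limits of sequences of such gambles are called
\emph{$\B$-measurable}.
\end{definition}

\section{Modelling Uncertainty}\label{sec:model}

We work with two kinds of model. The first lists the gambles that a subject
strictly prefers to receiving nothing.

\begin{definition}
A set of desirable gambles $\D\subseteq\G(\X)$ is \emph{coherent} if
\begin{itemize}
\item[\textup{D1:}] $\G_{>0}(\X)\subseteq\D$;
\item[\textup{D2:}] $\D$ is closed under multiplication by positive reals;
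\item[\textup{D3:}] $\D$ is closed under addition;
\item[\textup{D4:}] $\D$ contains no gamble $f\leq0$.
\end{itemize}
\end{definition}

Clearly, $\E(\A)$ is the smallest superset of $\A$ that satisfies D1--D3. Any
set $\D$ that satisfies D1 and D3 is also closed upwards:
\begin{equation}\label{eq:up}
f\geq g\text{ and }g\in\D\quad\Rightarrow\quad f\in\D,
\end{equation}
because $f-g$ is either zero or in $\D$. For such a set, D4 is therefore
equivalent to $0\notin\D$.

The second kind of model records supremum buying prices. Let $\C(\X)$ consist of
all pairs $(f,B)$ of a gamble and a non-empty event. A \emph{conditional lower
prevision} $\lp$ assigns an extended real number $\lp(f\vert B)$ to each pair in
some domain $\C\subseteq\C(\X)$, and we abbreviate $\lp(f\vert\X)$ to $\lp(f)$.
Every set of gambles $\D$ induces one on $\C(\X)$, namely
\begin{equation}\label{eq:price}
\lp_\D(f\vert B):=\sup\{\mu\in\R\colon[f-\mu]\ind{B}\in\D\}.
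\end{equation}

\begin{definition}
We call $\lp$ \emph{(Williams-)coherent} if it is a restriction of $\lp_\D$ for
some coherent $\D$. Any such coherent $\D$ is said to \emph{represent} $\lp$.
\end{definition}

In the other direction, a conditional lower prevision $\lp$ on $\C$ gives rise
to the sets
\begin{equation*}
\A_{\lp}:=\{[f-\mu]\ind{B}\colon(f,B)\in\C,\ \mu\in\R,\ \mu<\lp(f\vert B)\}
\quad\text{and}\quad
\E(\lp):=\E(\A_{\lp}).
\end{equation*}

\begin{proposition}\label{prop:rep}
If $\lp$ is coherent, then $\E(\lp)$ is the smallest coherent set that
represents it.
\end{proposition}

Consequently, $\lE:=\lp_{\E(\lp)}$ is the smallest coherent extension of $\lp$
to $\C(\X)$. It is called the \emph{natural extension} of $\lp$, and we write
$\uE(f):=-\lE(-f)$.

\section{Epistemic Independence}\label{sec:indep}

From here on, $\X_1$ and $\X_2$ are arbitrary non-empty sets, and $i$ and $j$
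always denote indices with $\{i,j\}=\{1,2\}$. Gambles and events on $\X_i$ are
regarded as gambles and events on $\X_1\times\X_2$ that depend on the $i$-th
coordinate only. In particular, $B_1\cap B_2$ stands for $B_1\times B_2$.

For each $i$, we fix an arbitrary, possibly empty, set $\B_i$ of non-empty
subsets of $\X_i$, and put $\B_i^+:=\B_i\cup\{\X_i\}$. The events in $\B_i$ are
the observations that are judged irrelevant to the other variable. Taking all
singletons gives value-independence, and taking all non-empty events gives
subset-independence. For $\D\subseteq\G(\X_1\times\X_2)$ and $B_j\in\B_j^+$, let
\begin{equation*}
\marg_i(\D\vert B_j):=\{u\in\G(\X_i)\colon u\ind{B_j}\in\D\}.
\end{equation*}
The \emph{marginals} of $\D$ are the sets $\marg_i(\D):=\marg_i(\D\vert\X_j)$.

\begin{definition}
A coherent $\D\subseteq\G(\X_1\times\X_2)$ is \emph{epistemically independent}
if $\marg_i(\D\vert B_j)=\marg_i(\D)$ for both values of $i$ and every
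$B_j\in\B_j$.
\end{definition}

The corresponding condition on prices needs a suitable domain. We call
$\C\subseteq\C(\X_1\times\X_2)$ an \emph{independent domain} if, whenever
$(f_i,B_i)\in\C(\X_i)$ and $B_j\in\B_j$, it contains either both or neither of
$(f_i,B_i)$ and $(f_i,B_i\cap B_j)$.

\begin{definition}
A coherent $\lp$ on an independent domain $\C$ is \emph{epistemically
independent} if $\lp(f_i\vert B_i\cap B_j)=\lp(f_i\vert B_i)$ for both values of
$i$, every $(f_i,B_i)\in\C\cap\C(\X_i)$ and every $B_j\in\B_j$.
\end{definition}

\section{The Independent Natural Extension}\label{sec:ine}

Let $\D_1$ and $\D_2$ be coherent sets of desirable gambles on $\X_1$ and $\X_2$.

\begin{definition}
A coherent, epistemically independent set with marginals $\D_1$ and $\D_2$ is
called an \emph{independent product} of $\D_1$ and $\D_2$. If there is a
smallest one, it is their \emph{independent natural extension}.
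\end{definition}

In other words, a coherent $\D$ is an independent product exactly when
\begin{equation}\label{eq:product}
u\ind{B_j}\in\D\ \Leftrightarrow\ u\in\D_i
\qquad\text{for all $i\in\{1,2\}$, $u\in\G(\X_i)$ and $B_j\in\B_j^+$.}
\end{equation}
The implication from right to left dictates the candidate:
\begin{equation*}
\D_1\otimes\D_2:=\E(\A_{1\to2}\cup\A_{2\to1}),
\quad\text{where}\quad
\A_{j\to i}:=\{u\ind{B_j}\colon u\in\D_i,\ B_j\in\B_j^+\}.
\end{equation*}
It remains to see that this set is not too large, and this is what our central
result provides.

\begin{proposition}\label{prop:key}
Let $f\in\G(\X_i)$, $g\in\G_{\geq0}(\X_i)$ and $h\in\G(\X_j)$. If
$f+gh\in\D_1\otimes\D_2$, then $f\in\D_i$ or $h\in\D_j$.
\end{proposition}

The idea is that every gamble in $\D_1\otimes\D_2$ dominates a finite sum of
products of locally desirable gambles. We separate in the space of coefficients
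of such a sum, whose dimension is finite however large $\X_1$ and $\X_2$ may be.

With $f=g=h=0$, the proposition gives coherence. With $f=0$ and an indicator for
$g$, it gives the missing implication in~\eqref{eq:product}. This leads to the
existence theorem.

\begin{theorem}\label{thm:sdg}
The independent natural extension of $\D_1$ and $\D_2$ exists and equals
$\D_1\otimes\D_2$.
\end{theorem}

We now turn to prices. Let $\lp_1$ and $\lp_2$ be coherent conditional lower
previsions on arbitrary domains $\C_1\subseteq\C(\X_1)$ and
$\C_2\subseteq\C(\X_2)$, with natural extensions $\lE_1$ and $\lE_2$. Let $\C$
be any independent domain that includes $\C_1$ and $\C_2$.

\begin{definition}
A coherent, epistemically independent conditional lower prevision on $\C$ that
extends both $\lp_1$ and $\lp_2$ is called an \emph{independent product} of
$\lp_1$ and $\lp_2$. If there is a pointwise smallest one, it is their
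\emph{independent natural extension}.
\end{definition}

The candidate is now $\lp_1\otimes\lp_2:=\lp_{\E(\lp_1)\otimes\E(\lp_2)}$, which
is defined on all of $\C(\X_1\times\X_2)$.

\begin{theorem}\label{thm:lp}
The independent natural extension of $\lp_1$ and $\lp_2$ exists and agrees with
$\lp_1\otimes\lp_2$ on $\C$.
\end{theorem}

\section{Factorisation and External Additivity}\label{sec:fact}

Existence only uses Proposition~\ref{prop:key} with $f=0$. For general $f$, the
proposition bounds the price of $f+gh$ from above. If $g$ is measurable, the
matching lower bound comes straight from the definition of the candidate.

\begin{theorem}\label{thm:fact}
If $f\in\G(\X_i)$, $h\in\G(\X_j)$, and $g\in\G_{\geq0}(\X_i)$ is
$\B_i$-measurable, then
\begin{equation*}
(\lp_1\otimes\lp_2)(f+gh)=\lE_i\big(f+g\lE_j(h)\big).
\end{equation*}
\end{theorem}

\begin{corollary}[Factorisation and external additivity]\label{cor}
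For $f$, $g$ and $h$ as in Theorem~\ref{thm:fact},
\begin{equation*}
(\lp_1\otimes\lp_2)(gh)=
\begin{cases}
\lE_i(g)\lE_j(h)&\text{if }\lE_j(h)\geq0,\\
\uE_i(g)\lE_j(h)&\text{if }\lE_j(h)\leq0,
\end{cases}
\end{equation*}
and $(\lp_1\otimes\lp_2)(f+h)=\lE_i(f)+\lE_j(h)$.
\end{corollary}

Under subset-independence, these results apply to every $g\geq0$, because $g$ is
the uniform limit of the simple gambles $\lfloor ng\rfloor/n$.

\section{On the Relation to Earlier Proofs}\label{sec:earlier}

The closest earlier argument is the one in the appendix of the arXiv version of
\citet{DB17}. To prove coherence, it makes the conditioning events disjoint and
passes to two finite spaces by replacing gambles with their suprema over the
resulting cells. Following \citet[proof of Proposition~15]{CM12}, it then
applies a separation lemma on each finite space, takes expectations under the
product of the two resulting mass functions, and carries the outcome back to the
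original spaces. The marginals and independence require a second argument, in
which a local model is enlarged and coherence is applied to the new product. The
upper bound in Theorem~\ref{thm:fact} requires a third, based on dominating
conditional linear previsions obtained from \citet[Theorem~2]{W07}.
Proposition~\ref{prop:key} does the work of all three.

We claim no novelty for the remaining steps. Proposition~\ref{prop:rep}, the two
minimality arguments, and the lower bound and passage to the limit in
Theorem~\ref{thm:fact} are condensed versions of De Bock's arguments.
Lemma~\ref{lem:price} collects standard facts. Lemma~\ref{lem:sep} is a textbook
case of the separating hyperplane theorem \citep[Section~11]{R70}, and its use
is in the tradition of the convexity proof of the minimax theorem by
\citet{V38}.

Sums of products of positive elements are also familiar from the theory of
ordered vector spaces, where the projective tensor product of two proper cones
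is known to be proper; see \citet{W18} and \citet[Theorem~3.10]{D20}. In our
setting, that theorem says that a non-empty sum of products of locally desirable
gambles cannot vanish. For coherence, we need that such a sum cannot be
non-positive either. The distinction matters on infinite spaces, where a
non-negative joint gamble need not be a finite sum of products of non-negative
local ones. We deal with it by working with inequalities from the start.

Finally, the separation step reflects something that is present in the theorem
itself. Let $M$ be a real matrix, viewed as a gamble on a finite product
$\X_1\times\X_2$. Suppose that no convex combination of its rows is
non-positive, and that no convex combination of its columns is non-negative.
Applying $\E$ to the rows and to the negated columns then gives coherent sets
$\D_2$ and $\D_1$, respectively. Under value-independence, both $M$ and $-M$
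belong to $\D_1\otimes\D_2$, contrary to Theorem~\ref{thm:sdg}. So one of the
two convex combinations exists. This alternative, applied to $M-c$ for every
$c\in\R$, is the minimax theorem. Any proof of Theorem~\ref{thm:sdg} thus proves
the minimax theorem as well.

\section{Conclusions and Future Work}

Existence, factorisation and external additivity of the independent natural
extension all rest on Proposition~\ref{prop:key}, whose proof is the same for
finite and infinite spaces and for every choice of conditioning events.

The proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:sdg} never use
that gambles are bounded, so both results remain true, with the same axioms, for
arbitrary real-valued functions. Our proof of Theorem~\ref{thm:fact} does use
boundedness when it passes to the limit. Extending that theorem to unbounded
functions, a question raised by \citet{DB17}, is not attempted here.

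\appendix
\section{Proofs and Additional Material}\label{app}

\subsection{Proofs and Additional Material for Section~\ref{sec:model}}

\begin{lemma}\label{lem:price}
Let $\D\subseteq\G(\X)$ be coherent, let $f,f'\in\G(\X)$, and let $B$ be a
non-empty event.
\begin{itemize}
\item[\textup{(a)}] $[f-\mu]\ind{B}\in\D$ for every real $\mu<\lp_\D(f\vert B)$.
\item[\textup{(b)}] $\lp_\D(f)$ is finite, $\lp_\D(f+c)=\lp_\D(f)+c$ for
$c\in\R$, and $\lp_\D(\lambda f)=\lambda\lp_\D(f)$ for $\lambda\geq0$.
\item[\textup{(c)}] $\lvert\lp_\D(f)-\lp_\D(f')\rvert\leq\sup\lvert f-f'\rvert$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:price}, $[f-\mu']\ind{B}\in\D$ for some $\mu'>\mu$. Now
use~\eqref{eq:up}.

(b) D1 and D4 give $\inf f\leq\lp_\D(f)\leq\sup f$, which settles finiteness and
the case $\lambda=0$. For the rest, shift $\mu$ in~\eqref{eq:price}, or rescale
it and use D2.

(c) Let $c:=\sup\lvert f-f'\rvert$. As $f\leq f'+c$, \eqref{eq:up} and (b) give
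$\lp_\D(f)\leq\lp_\D(f')+c$. The same holds with $f$ and $f'$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $\D$ be any coherent set that represents $\lp$. By
Lemma~\ref{lem:price}(a), $\A_{\lp}\subseteq\D$, so $\E(\lp)\subseteq\D$. Hence
$\E(\lp)$ inherits D4 and is coherent. On the domain of $\lp$, the inclusions
$\A_{\lp}\subseteq\E(\lp)\subseteq\D$ give
$\lp\leq\lp_{\E(\lp)}\leq\lp_\D=\lp$.
\end{proof}

\subsection{Proofs and Additional Material for Section~\ref{sec:ine}}

\begin{lemma}\label{lem:sep}
Let $K\subseteq\R^m$ be non-empty and convex, and suppose that no point of $K$
has all its coordinates positive. Then there is a non-zero vector $\lambda\geq0$
such that $\lambda\cdot a\leq0$ for all $a\in K$.
\end{lemma}

\begin{proof}
The convex cone $\{ta-b\colon t\geq0,\ a\in K,\ b\in\R^m,\ b\geq0\}$ misses the
open positive orthant, and hence so does its closure $C$. Let $c$ be a point of
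$C$ nearest to $\mathbf{1}=(1,\dots,1)$ in the Euclidean norm, and put
$\lambda:=\mathbf{1}-c\neq0$. For $z\in C$ and $t>0$ we have $c+tz\in C$, so
$\lVert\lambda-tz\rVert^2\geq\lVert\lambda\rVert^2$, that is,
$2\lambda\cdot z\leq t\lVert z\rVert^2$. Letting $t\to0$ gives
$\lambda\cdot z\leq0$. Apply this to the points of $K$ and to the negatives of
the standard basis vectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By symmetry, let $i=1$ and $j=2$. We may assume that $h\neq0$: if $h=0$, then
replacing $(g,h)$ by $(0,-1)$ changes neither the hypothesis nor the conclusion.

By D1, every gamble in $\A_{1\to2}\cup\A_{2\to1}$ is a product $uv$ with
$u\in\D_1$ and $v\in\D_2$. Every gamble in $\G_{>0}(\X_1\times\X_2)$ dominates
such a product, namely $c\ind{\{x_1\}}\ind{\{x_2\}}$ if it takes the value $c>0$
at $(x_1,x_2)$. Hence
\begin{equation*}
f+gh\geq\sum_{k=1}^nu_kv_k
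\quad\text{for some $n\geq1$, $u_1,\dots,u_n\in\D_1$ and $v_1,\dots,v_n\in\D_2$.}
\end{equation*}
This says that the convex set
\begin{equation*}
K:=\Big\{(a_0,\dots,a_n)\in\R^{n+1}\colon
f\geq a_0g+\sum_{k=1}^na_ku_k\Big\}
\end{equation*}
contains the point $(-h(x_2),v_1(x_2),\dots,v_n(x_2))$ for every $x_2\in\X_2$.

If some $a\in K$ has all its coordinates positive, then
$f\geq\sum_{k=1}^na_ku_k\in\D_1$ because $g\geq0$, and so $f\in\D_1$
by~\eqref{eq:up}.

Otherwise, Lemma~\ref{lem:sep} provides $\lambda_0,\dots,\lambda_n\geq0$, not
all zero, such that
\begin{equation*}
\lambda_0h\geq\sum_{k=1}^n\lambda_kv_k.
\end{equation*}
If $\lambda_k>0$ for some $k\geq1$, then $\lambda_0h\in\D_2$ by~\eqref{eq:up},
so $\lambda_0>0$ by D4 and $h\in\D_2$ by D2. If not, then $\lambda_0>0$ and
$h\geq0$, so $h\in\D_2$ by D1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdg}]
The set $\D:=\D_1\otimes\D_2$ satisfies D1--D3 by construction. Neither local
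model contains $0$, so Proposition~\ref{prop:key} with $f=g=h=0$ shows that
$0\notin\D$. Thus $\D$ is coherent.

In~\eqref{eq:product}, the implication from right to left holds by construction.
The converse is Proposition~\ref{prop:key}, with $i$ and $j$ exchanged, for
$f=0$, $g=\ind{B_j}$ and $h=u$. Thus $\D$ is an independent product.

Every independent product includes $\A_{1\to2}\cup\A_{2\to1}$
by~\eqref{eq:product} and satisfies D1--D3, so it includes $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $\D_i:=\E(\lp_i)$ and $\D:=\D_1\otimes\D_2$. By Proposition~\ref{prop:rep}
and Theorem~\ref{thm:sdg}, $\D$ is coherent and satisfies~\eqref{eq:product}.
Taking $u=[f_i-\mu]\ind{B_i}$ there, we obtain
\begin{equation*}
\lp_\D(f_i\vert B_i\cap B_j)=\lE_i(f_i\vert B_i)
\quad\text{for all $(f_i,B_i)\in\C(\X_i)$ and $B_j\in\B_j^+$.}
\end{equation*}
Since $\X_j\in\B_j^+$ and $\lE_i$ extends $\lp_i$, the restriction of
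$\lp_\D=\lp_1\otimes\lp_2$ to $\C$ is an independent product.

Now let $\lp$ be any independent product, represented by a coherent set $\D'$,
and fix $i$ and $B_j\in\B_j^+$. For every $(f_i,B_i)\in\C_i$, the pair
$(f_i,B_i\cap B_j)$ lies in $\C$ and
$\lp(f_i\vert B_i\cap B_j)=\lp_i(f_i\vert B_i)$. By Lemma~\ref{lem:price}(a),
the set $\marg_i(\D'\vert B_j)$ therefore includes $\A_{\lp_i}$. As
$B_j\neq\emptyset$, this set also inherits D1--D3 from $\D'$, so it includes
$\D_i$. Hence $\D'$ includes $\A_{1\to2}\cup\A_{2\to1}$, and with it $\D$. It
follows that $\lp_\D\leq\lp_{\D'}=\lp$ on $\C$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:fact}}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Let $\D_1$, $\D_2$ and $\D$ be as in the previous proof. By
Lemma~\ref{lem:price}(c) and the boundedness of $h$, both sides of the claimed
identity are continuous in $g$ for the supremum norm. We may therefore take $g$
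to be simple $\B_i$-measurable. For $\beta,\mu\in\R$, write
\begin{equation}\label{eq:split}
f+gh-\mu=(f+g\beta-\mu)+g(h-\beta).
\end{equation}

If $\beta>\lE_j(h)$, then $h-\beta\notin\D_j$. By~\eqref{eq:split} and
Proposition~\ref{prop:key}, $f+gh-\mu\in\D$ then implies $f+g\beta-\mu\in\D_i$.
Hence $\lp_\D(f+gh)\leq\lE_i(f+g\beta)$.

If $\beta<\lE_j(h)$, then $h-\beta\in\D_j$ by Lemma~\ref{lem:price}(a). The
gamble $g(h-\beta)$ is then a non-negative linear combination of elements of
$\A_{i\to j}$, so it lies in $\D\cup\{0\}$. Since $\D_i\subseteq\D$, it follows
from~\eqref{eq:split} that $f+g\beta-\mu\in\D_i$ implies $f+gh-\mu\in\D$. Hence
$\lp_\D(f+gh)\geq\lE_i(f+g\beta)$.

To finish, let $\beta$ tend to $\lE_j(h)$ from either side and use
Lemma~\ref{lem:price}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm:fact} with $f=0$ for the first identity and with $g=1$
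for the second, and use Lemma~\ref{lem:price}(b). When $\beta:=\lE_j(h)\leq0$,
note that $\lE_i(g\beta)=-\beta\lE_i(-g)=\beta\uE_i(g)$.
\end{proof}

\end{document}
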